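\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Stable sets, self-joinings and chaos]{Stable sets, self-joinings and optimal mean Li-Yorke chaos in positive entropy systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an ergodic measure of positive entropy, almost every point is shown to lie in a Mycielski subset of its own stable set, with no closure taken, which is mean Li-Yorke $n$-scrambled for the inverse map for all $n$. The limit measures of each of its tuples are exactly the limits of self-joinings that are diagonal over a factor with a Bernoulli complement. Every ergodic system of positive entropy has a strictly ergodic model whose stable sets produce no other measure, so the resulting moduli of chaos are optimal. The optimal moduli on closures of stable sets are found as well. For pairs, taking the closure gains a factor of at most $2$, and this constant is sharp.
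\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{topological dynamical system} (t.d.s.) is a pair $(X,T)$, where $T$ is a homeomorphism of a compact metric space $(X,d)$. Each point $x$ has a stable set
\[W^s(x)=\big\{y\in X: d(T^kx,T^ky)\to0\text{ as }k\to+\infty\big\}\]
and an unstable set $W^u(x)$, defined in the same way with $k\to-\infty$. For $n\ge2$, a tuple $\bx=(x_1,\dots,x_n)$ is \emph{mean Li-Yorke scrambled with modulus $\eta>0$} if
\[\liminf_{N\to\infty}\frac1N\sum_{k=0}^{N-1}\max_{i<j}d(T^kx_i,T^kx_j)=0,\qquad
\limsup_{N\to\infty}\frac1N\sum_{k=0}^{N-1}\min_{i<j}d(T^kx_i,T^kx_j)\ge\eta.\]
A set is \emph{mean Li-Yorke $n$-scrambled with modulus $\eta$} if this holds for all its $n$-tuples of distinct points. A \emph{Mycielski set} is a countable union of Cantor sets.

That positive entropy forces Li-Yorke chaos is due to Blanchard, Glasner, Kolyada and Maass \cite{BGKM}, and that it forces nontrivial stable sets is due to Blanchard, Host and Ruette \cite{BHS}. Downarowicz \cite{D} obtained mean Li-Yorke chaos for pairs, and showed with Lacroix \cite{DL} that it survives the removal of a null set. Our starting point is the main theorem of Huang, Li and Ye \cite[Theorem 1.1]{HLY}. For an ergodic measure of positive entropy and almost every $x$, it provides a Mycielski subset of $\overline{W^s(x)}\cap\overline{W^u(x)}$ which, for every $n$, is mean Li-Yorke $n$-scrambled for both $T$ and $T^{-1}$, with some modulus independent of $x$.

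This theorem has been carried over to bi-orderable amenable groups \cite{HJ} and to averages along certain sequences \cite{LQ}, again in closures of stable sets; see also \cite{LXX}. Inside the stable sets themselves, Huang, Xu and Yi \cite{HXY} found Cantor sets that are scrambled in the ordinary Li-Yorke sense for the inverse action.

Here we obtain mean Li-Yorke chaos without the closure, and determine exactly which joint statistics positive entropy forces on a stable set. Put
\[E_N(\bx)=\frac1N\sum_{k=0}^{N-1}\delta_{(T^kx_1,\dots,T^kx_n)},\qquad \phi_n(\bx)=\min_{i<j}d(x_i,x_j).\]
Let $V^+(\bx)$ be the set of weak$^*$ limit points of $E_N(\bx)$, and $V^-(\bx)$ the corresponding set for $T^{-1}$. Then $\bx$ is scrambled with modulus $\eta$ if and only if $V^+(\bx)$ contains both a measure carried by the diagonal and a measure $\lambda$ with $\int\phi_n\,d\lambda\ge\eta$.

Let $\mu$ be an ergodic measure, $\Pi$ its Pinsker $\sigma$-algebra, and $\mu=\int\mu_x\,d\mu(x)$ the disintegration over $\Pi$. A \emph{factor} is a $T$-invariant sub-$\sigma$-algebra. An $n$-fold \emph{self-joining} is a $T\times\dots\times T$-invariant probability measure on $X^n$ with all marginals $\mu$. It is \emph{diagonal over} $\F$ if $1_A(u_1)=\dots=1_A(u_n)$ almost surely for each $A\in\F$. The set of these self-joinings is denoted by $J_n(\F)$. We call a factor $\F$ \emph{split} if the system is the direct product of $\F$ and a Bernoulli factor, possibly trivial or of infinite entropy. Define
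\[\cS_n(\mu)=\overline{\bigcup_{\F\text{ split}}J_n(\F)},\qquad
\eta_n=\max_{\lambda\in\cS_n(\mu)}\int\phi_n\,d\lambda,\qquad
\bar\eta_n=\max_{\lambda\in J_n(\Pi)}\int\phi_n\,d\lambda.\]
If $h_\mu(T)>0$, then $0<\eta_n\le\bar\eta_n$, and $\eta_n$ is at least the modulus produced in \cite{HLY} (see Section 2). The main results are as follows.

\begin{thm}\label{thm-1}
Let $(X,T)$ be a t.d.s., $\mu$ an ergodic measure with $h_\mu(T)>0$, and $Y$ a Borel set with $\mu(Y)=1$. For $\mu$-a.e.\ $x$ there is a dense Mycielski subset $K_x$ of $\supp(\mu_x)$ with
\[x\in K_x\subseteq Y\cap W^u(x)\cap\overline{W^s(x)}\]
such that, for all $n\ge2$ and all distinct $x_1,\dots,x_n\in K_x$,
\[V^+(x_1,\dots,x_n)=\cS_n(\mu).\]
In particular, $K_x$ is mean Li-Yorke $n$-scrambled with modulus $\eta_n$. The same holds for $T^{-1}$, with $W^s$ and $W^u$ exchanged and $V^-$ in place of $V^+$.
\end{thm}

If both closures are kept, the modulus can be raised to $\bar\eta_n$.

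\begin{thm}\label{thm-2}
Under the same hypotheses, for $\mu$-a.e.\ $x$ there is a dense Mycielski subset $L_x$ of $\supp(\mu_x)$ with $x\in L_x\subseteq Y\cap\overline{W^s(x)}\cap\overline{W^u(x)}$ and the following property. For all $n\ge2$ and every $n$-tuple $\bx$ of distinct points of $L_x$, both $V^+(\bx)$ and $V^-(\bx)$ lie in $J_n(\Pi)$ and contain all its ergodic members. In particular, $L_x$ is mean Li-Yorke $n$-scrambled with modulus $\bar\eta_n$ for $T$ and for $T^{-1}$.
\end{thm}

Neither $\cS_n(\mu)$ nor the moduli can be enlarged, whatever the isomorphism class of $\mu$. A \emph{model} of a measure-preserving system is a t.d.s.\ with an invariant measure that makes it isomorphic to the given system.

\begin{thm}\label{thm-3}
Every ergodic automorphism of a Lebesgue space with positive entropy has a strictly ergodic model $(X,T,\mu)$ on a Cantor set such that, for every $x\in X$ and $n\ge2$:
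\begin{enumerate}
\item $V^+(\bx)\subseteq\cS_n(\mu)$ for $\bx\in W^u(x)^n$, and $V^-(\bx)\subseteq\cS_n(\mu)$ for $\bx\in W^s(x)^n$;
\item $V^\pm(\bx)\subseteq J_n(\Pi)$ for $\bx\in\overline{W^u(x)}^{\,n}\cup\overline{W^s(x)}^{\,n}$.
\end{enumerate}
Thus the moduli in Theorems \ref{thm-1} and \ref{thm-2} are the largest possible, for every compatible metric on this model.
\end{thm}

One might hope that stable sets always realize all of $J_n(\Pi)$. This is false, and the last theorem measures what the closure adds.

\begin{thm}\label{thm-4}
Let $\mu$ be ergodic with positive entropy.
\begin{enumerate}
\item If the system is the product of a zero entropy system and a Bernoulli system, then $\cS_n(\mu)=J_n(\Pi)$ for all $n$.
\item If it is the Cartesian square of a Kolmogorov system of finite entropy, then $\cS_2(\mu)=J_2(\Pi)$ if and only if that Kolmogorov system is Bernoulli.
\item One always has $\bar\eta_2\le2\eta_2$. For each $\ep>0$ there are a system as in Theorem \ref{thm-3} and a compatible metric with $\bar\eta_2>(2-\ep)\eta_2$.
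\end{enumerate}
\end{thm}

From \cite{BHS,HLY} we take the use of excellent partitions, and from \cite{BGKM,HLY} the application of Mycielski's theorem to supports of conditional measures. In \cite{HLY}, mean proximality comes from the density of forward asymptotic tuples. These need not exist inside an unstable set \cite[Example 3.4]{LS}, so we construct couplings of the conditional measures instead. The model in Theorem \ref{thm-3} combines Austin's weak Pinsker theorem \cite{Au} with a marker code that records part of the future in the past. Codes of this kind were used by Ornstein and Weiss \cite{OW}, and by Downarowicz and Lacroix \cite{DL0} in zero entropy.

\section{Preliminaries}

Partitions are finite and Borel, $\sigma$-algebras are compared modulo $\mu$, and logarithms are natural. For a partition $\alpha$ and an interval $I\subseteq\Z$, write $\alpha^I=\bigvee_{k\in I}T^{-k}\alpha$, and let $\alpha^-=\alpha^{(-\infty,0)}$. The \emph{$\alpha$-name} of $x$ on $I$ is $(\alpha(T^kx))_{k\in I}$. The conditional mutual information
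\[I(\alpha;\A\mid\mathcal C)=H(\alpha\mid\mathcal C)-H(\alpha\mid\A\vee\mathcal C)\]
is the mean Kullback--Leibler divergence of the law of $\alpha$ given $\A\vee\mathcal C$ from its law given $\mathcal C$. We omit $\mathcal C$ when it is trivial. A \emph{coupling} of $\nu_1,\dots,\nu_n$ is any probability measure with these marginals.

For self-joinings, weak$^*$ convergence is equivalent to convergence on measurable rectangles. Hence $J_n(\F)$ is compact and convex, and an isomorphism of systems induces a homeomorphism of their spaces of self-joinings which preserves $\cS_n$. Since $\mu$ is ergodic, $J_n(\F)$ is a face of the set of invariant measures on $X^n$, so its extreme points are ergodic. The sets $\cS_n(\mu)$ and $J_n(\Pi)$ are the same for $T$ and $T^{-1}$.

We use the following known results.

\begin{thm}\label{known}\leavevmode
\begin{enumerate}
\item \textup{(Austin \cite[Theorem A]{Au})} An ergodic system has split factors of arbitrarily small entropy.
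\item \textup{(Rokhlin and Sinai, see \cite[\S12]{Ro})} If $\A\subseteq T^{-1}\A$ and $\bigvee_tT^{-t}\A$ is the full $\sigma$-algebra, then $\Pi\subseteq\bigcap_tT^{-t}\A$. Ergodicity is not required.
\item \textup{(Marton \cite{Ma})} Let $A$ be finite, $p$ a product probability measure on $A^N$, and $q$ any probability measure on $A^N$. Let $\bar d_N(q,p)$ be the least expected proportion of differing coordinates under a coupling of $q$ and $p$. Then $\bar d_N(q,p)\le\sqrt{\mathrm{KL}(q\|p)/N}$. For $N=1$ this is Pinsker's inequality.
\item \textup{(Jewett, Krieger and Weiss, see \cite{We})} If $\F$ is a factor of an ergodic system, there are a uniquely ergodic model $X_0$ and a continuous factor map $\pi$ from $X_0$ onto a t.d.s.\ such that $\pi$ generates $\F$.
\item \textup{(Mycielski \cite{My})} Let $Z$ be a nonempty Polish space without isolated points, and let $G_n\subseteq Z^n$, $n\ge1$, be dense $G_\delta$ sets. Then some dense Mycielski subset of $Z$ has all its $n$-tuples of distinct points in $G_n$, for all $n$.
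\end{enumerate}
\end{thm}

Put $\lambda_n(\mu)=\int\mu_x\times\dots\times\mu_x\,d\mu(x)$.

\begin{lem}\label{basic}
The set $\cS_n(\mu)$ lies in $J_n(\Pi)$ and contains the diagonal joining and $\lambda_n(\mu)$. The family $\{\cS_n(\mu)\}_{n\ge2}$ is closed under permuting and repeating coordinates.
\end{lem}

\begin{proof}
Let $\F$ be split, with complementary i.i.d.\ process $(b_k)$. The $\sigma$-algebras $\F\vee\sigma(b_k:k<t)$ have intersection $\F$ by the zero-one law, so $\Pi\subseteq\F$ by Theorem \ref{known}(2).

A split factor of a split factor is split. Hence Theorem \ref{known}(1) gives decreasing split factors $\F_k$ with entropy tending to $0$ (a weak Pinsker filtration, in the language of \cite{Be}). Their intersection contains $\Pi$ and has zero entropy, so it equals $\Pi$. By the martingale theorem, the relatively independent self-joinings over $\F_k$ converge to $\lambda_n(\mu)$. The other assertions are immediate.
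\end{proof}

If $h_\mu(T)>0$, then almost every $\mu_x$ is non-atomic \cite{BGKM}. Therefore $\eta_n\ge\int\phi_n\,d\lambda_n(\mu)>0$. The modulus in \cite{HLY} has the form $c\,\lambda_n(\mu)(\phi_n>c)$, which is at most this integral.

Call a $\sigma$-algebra $\A$ \emph{uninformative} if $I(\alpha^{[0,N)};\A)=o(N)$ for every partition $\alpha$. The past $\beta^-$ of any partition is uninformative: with $\gamma=\alpha\vee\beta$,
\[I(\alpha^{[0,N)};\beta^-)\le I(\gamma^{[0,N)};\gamma^-)=H(\gamma^{[0,N)})-Nh_\mu(T,\gamma)=o(N).\]
The next construction is that of \cite[Lemma 4]{BHS}. We repeat it in order to verify (2).

\begin{lem}\label{filtration}
Let $W_1,W_2,\dots$ be partitions with diameters tending to $0$. There are integers $k_i\ge0$ such that the increasing $\sigma$-algebras $\A_t=\bigvee_iW_i^{(-\infty,t-k_i)}$, $t\in\Z$, satisfy:
\begin{enumerate}
\item the atom $\A_t(x)$ lies in $W^u(x)$, and $\bigvee_t\A_t$ is the Borel $\sigma$-algebra;
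\item each $\A_t$ is uninformative;
\item $\bigcap_t\A_t=\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (1) holds for any $k_i$. For partitions $\beta,\gamma$, the chain rule and the fact that $(\beta\vee\gamma)^-$ is uninformative give
\[\sum_{k=0}^{N-1}H\big(\beta\mid\beta^-\vee\gamma^{(-\infty,-k)}\big)=H\big(\beta^{[0,N)}\mid(\beta\vee\gamma)^-\big)=NH(\beta\mid\beta^-)+o(N).\]
The summands are nondecreasing in $k$, so they tend to $H(\beta\mid\beta^-)$. Starting from $k_1=0$ and $P_1=W_1$, we can therefore choose $P_{i+1}=P_i\vee T^{k_{i+1}}W_{i+1}$ with $I(P_i;P_{i+1}^-\mid P_i^-)\le2^{-i}$. For $j\le i$ it follows that $H(P_j\mid P_i^-)-H(P_j\mid P_{i+1}^-)\le2^{-i}$. As $\A_0=\bigvee_iP_i^-$, summing gives $H(P_j\mid\A_0)\ge h_\mu(T,P_j)-2^{1-j}$.

Since $\A_k=T^{-k}\A_0$ contains $\A_0\vee P_j^{[0,k)}$, the chain rule yields $H(P_j^{[0,N)}\mid\A_0)\ge NH(P_j\mid\A_0)$. Thus, for any $\alpha$,
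\begin{align*}
I(\alpha^{[0,N)};\A_0)&\le I(P_j^{[0,N)};\A_0)+H(\alpha^{[0,N)}\mid P_j^{[0,N)})\\
&\le 2^{1-j}N+o(N)+NH(\alpha\mid W_j)+k_jH(\alpha).
\end{align*}
As $H(\alpha\mid W_j)\to0$, this proves (2) for $t=0$, and hence for all $t$ by translation.

A partition $\alpha$ measurable for the factor $\bigcap_t\A_t$ has $H(\alpha^{[0,N)})=I(\alpha^{[0,N)};\A_0)=o(N)$. So $\bigcap_t\A_t\subseteq\Pi$, and Theorem \ref{known}(2) gives the reverse inclusion.
\end{proof}

\begin{lem}\label{myc}
Let $R_n\subseteq X^n$, $n\ge2$, be $G_\delta$ sets invariant under permutations of coordinates. Suppose that $R_2$ misses the diagonal and that deleting a coordinate maps $R_{n+1}$ into $R_n$. Let $Z$ be Polish, $\iota:Z\to X$ continuous, and $x\in\iota(Z)$. If
\[G_n=\{(z_1,\dots,z_n)\in Z^n:(x,\iota z_1,\dots,\iota z_n)\in R_{n+1}\}\]
is dense for every $n\ge1$, then $\iota(Z)$ has a dense Mycielski subset $K\ni x$ whose $n$-tuples of distinct points lie in $R_n$ for all $n\ge2$.
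\end{lem}

\begin{proof}
An isolated point $z$ would satisfy $(z,z)\in G_2$, which is impossible. Let $K'\subseteq Z$ be given by Theorem \ref{known}(5). Since $R_2$ misses the diagonal, $\iota$ is injective on $K'$ and $x\notin\iota(K')$. Hence $\iota(K')$ is a dense Mycielski subset of $\iota(Z)$. It contains pairwise disjoint Cantor sets converging to $\{x\}$, and their union with $\{x\}$ is again a Cantor set. So $K=\iota(K')\cup\{x\}$ has the required properties.
\end{proof}

\section{Proofs of the main results}

We first couple the conditional measures on unstable sets and use the couplings to build scrambled sets. The models of Theorem \ref{thm-3} come next, and they supply the equality in Theorem \ref{thm-1}. Theorem \ref{thm-4} is proved last.

\subsection{Conditional measures on unstable sets}
After scaling, assume that $\diam X\le1$. Let $D$ be the Kantorovich metric on probability measures on $X^n$ associated with $\sum_id(u_i,v_i)$. Put $d_N(y,z)=\frac1N\sum_{k=0}^{N-1}d(T^ky,T^kz)$ and
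\[\mathsf W_N(\nu,\nu')=\min_\rho\int d_N\,d\rho,\qquad
C_N(\lambda;\nu_1,\dots,\nu_n)=\min_\rho\int D(E_N(\bu),\lambda)\,d\rho(\bu),\]
where $\rho$ ranges over couplings of $\nu,\nu'$ and of $\nu_1,\dots,\nu_n$ respectively. Write $C_N(\lambda;\nu)$ when all the $\nu_i$ equal $\nu$. This quantity is convex in $\nu$ and $1$-Lipschitz in $\lambda$. Since $D(E_N(\bu),E_N(\mathbf v))\le\sum_id_N(u_i,v_i)$, gluing couplings gives
\begin{equation}\label{glue}
|C_N(\lambda;\nu_1,\dots,\nu_n)-C_N(\lambda;\nu'_1,\dots,\nu'_n)|\le\sum_i\mathsf W_N(\nu_i,\nu_i').
\end{equation}
Denote by $\mu^{\A}_x$ the conditional measures over $\A$, and abbreviate $\mu_x^{\A_t}$ to $\mu_x^t$, with $\A_t$ as in Lemma \ref{filtration}. The first lemma says that further conditioning has no effect on long averages.

\begin{lem}\label{forget}
For all integers $s<t$ and every Borel set $A$, as $N\to\infty$,
\[\int\mathsf W_N(\mu_x^t,\mu_x^s)\,d\mu(x)\to0,\qquad
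\int\mu_x^s(A)\,\mathsf W_N\big(\mu_x^s(\cdot\mid A),\mu_x^s\big)\,d\mu(x)\to0.\]
The second integrand is taken to be $0$ where $\mu_x^s(A)=0$.
\end{lem}

\begin{proof}
Let $m=t-s$ and $\ep>0$, and choose a partition $\alpha$ of diameter less than $\ep$. The numbers $g_j=I(\alpha^{[0,N)};\A_{t-jm})$ are nonnegative and nonincreasing in $j$, and $g_0=o(N)$. So some $j$ with $0\le j<\ep N/m$ satisfies $g_j-g_{j+1}\le mg_0/(\ep N)$. For $a=jm$, invariance of $\mu$ gives
\[I(\alpha^{[a,a+N)};\A_t\mid\A_s)=g_j-g_{j+1}=o(1).\]
By Pinsker's inequality, $\mu_x^t$ and $\mu_x^s$ can be coupled so that the $\alpha$-names on $[a,a+N)$ differ with a probability whose mean over $x$ is $o(1)$. When these names agree, $d_N\le2\ep$. This proves the first limit.

For the second, put $\nu=\mu_x^s$ and $f_t(y)=\mu_y^t(A)$. For a.e.\ $x$ we have $\nu=\int\mu_y^t\,d\nu(y)$, and $f_t=f_t(y)$ holds $\mu_y^t$-a.e.\ for $\nu$-a.e.\ $y$. If $g:X\to[0,1]$ is $1$-Lipschitz for $d_N$, then
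\begin{align*}
\Big|\int_A\big(g-\nu(g)\big)\,d\nu\Big|
&\le\int|1_A-f_t|\,d\nu+\Big|\int f_t(y)\big(\mu_y^t(g)-\nu(g)\big)\,d\nu(y)\Big|\\
&\le\int|1_A-f_t|\,d\nu+\int\mathsf W_N(\mu_y^t,\mu_y^s)\,d\nu(y).
\end{align*}
By Kantorovich--Rubinstein duality, the supremum of the left side over $g$ is $\nu(A)\mathsf W_N(\nu(\cdot\mid A),\nu)$. Integrating over $x$ and using the first limit, we bound the upper limit of the second integral by $\|1_A-f_t\|_{L^1(\mu)}$. This tends to $0$ as $t\to\infty$.
\end{proof}

\begin{lem}\label{blocks}
If $\F$ is split and $\lambda\in J_n(\F)$, there is a coupling $\rho$ of $n$ copies of $\mu$, diagonal over $\F$, such that $\int D(E_N(\bu),\lambda)\,d\rho(\bu)\to0$.
\end{lem}

\begin{proof}
Identify the system with $(F\times B^\Z,\kappa\times m^\Z,S\times\mathrm{shift})$, where the first coordinate generates $\F$. Then $\lambda$ is the law of a tuple $((f,b^1),\dots,(f,b^n))$. Let $\lambda_f$ be the conditional law of $(b^1,\dots,b^n)$ given $f$. Cut $\Z$ into the intervals $(-\infty,0)$ and $[j^2,(j+1)^2)$, $j\ge0$, and let $\rho_f$ be the product of the marginals of $\lambda_f$ on these intervals. Each $b^i$ has law $m^\Z$ under $\lambda_f$, hence also under $\rho_f$. So the measures $\rho_f$ define a coupling $\rho$ of copies of $\mu$ that is diagonal over $\F$.

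Let $g$ be a bounded measurable function of $f$ and of the $b^i_k$ with $|k|\le r$. Let $g_k$ be its translate by time $k$, and put $\bar g(f)=\int g\,d\lambda_f$. For all but $O(\sqrt N)$ values of $k\in[0,N)$, the window $[k-r,k+r]$ lies in one of our intervals. For these $k$, invariance of $\lambda$ gives $\int g_k\,d\rho_f=\bar g(S^kf)$, and the $g_k$ belonging to different intervals are independent under $\rho_f$. Hence $\frac1N\sum_{k<N}g_k$ has $\rho_f$-variance $O(N^{-1/2})$ and $\rho_f$-mean $\frac1N\sum_{k<N}\bar g(S^kf)+O(N^{-1/2})$. By the ergodic theorem for $S$, it converges to $\int g\,d\lambda$ in $L^1(\rho)$.

The same convergence holds for $g(\bu)=\prod_ig^i(u_i)$ with $g^i\in C(X)$. Indeed, approximate each $g^i$ in $L^1(\mu)$ by its conditional expectation given $f$ and $(b_k)_{|k|\le r}$. The errors are uniform in time, because $\lambda$ and all translates of $\rho$ have marginals $\mu$. These products span a dense subspace of $C(X^n)$, and the lemma follows.
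\end{proof}

\begin{lem}\label{realize}
If $\A$ is uninformative and $\lambda\in\cS_n(\mu)$, then $\int C_N(\lambda;\mu_x^{\A})\,d\mu(x)\to0$.
\end{lem}

\begin{proof}
As $C_N$ is $1$-Lipschitz in $\lambda$, we may assume that $\lambda\in J_n(\F)$ with $\F$ split. Keep the notation of Lemma \ref{blocks} and fix $\ep>0$. Choose an $\F$-measurable partition $\gamma$, a partition $\beta$ depending only on $b_0$, an integer $r$, and a $(\gamma\vee\beta)^{[-r,r]}$-measurable map $\psi:X\to X$ with $\int d(y,\psi y)\,d\mu<\ep$. Put $\Gamma=\gamma^{[0,N)}$.

Since $\rho$ is diagonal over $\F$, conditioning it on $u_1\in G$, for an atom $G$ of $\Gamma$, gives a coupling of $n$ copies of $\mu(\cdot\mid G)$. Hence
\begin{equation}\label{eq-a}
\int C_N(\lambda;\mu_x^\Gamma)\,d\mu\le\int D(E_N(\bu),\lambda)\,d\rho\to0.
\end{equation}
Under $\mu_x^\Gamma$, the $\beta$-name on $[0,N)$ has a product law. Moreover,
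\[I(\beta^{[0,N)};\A\mid\Gamma)\le I\big((\beta\vee\gamma)^{[0,N)};\A\big)=o(N).\]
By Marton's inequality, we can couple $y\sim\mu_x^{\A\vee\Gamma}$ and $z\sim\mu_x^\Gamma$ so that the proportion $\delta(y,z)$ of disagreements between their $\beta$-names on $[0,N)$ has overall mean $o(1)$. Their $\gamma$-names on $[0,N)$ coincide. Writing $e_N(y)=\frac1N\sum_{k<N}d(T^ky,\psi T^ky)$, we obtain
\[d_N(y,z)\le e_N(y)+e_N(z)+(2r+1)\delta(y,z)+2r/N.\]
After averaging over $x$, both $y$ and $z$ have law $\mu$. So $\int\mathsf W_N(\mu_x^{\A\vee\Gamma},\mu_x^\Gamma)\,d\mu\le2\ep+o(1)$. Convexity, \eqref{glue} and \eqref{eq-a} now give
\[\int C_N(\lambda;\mu_x^\A)\,d\mu\le\int C_N(\lambda;\mu_x^{\A\vee\Gamma})\,d\mu\le2n\ep+o(1).\qedhere\]
\end{proof}

\subsection{Scrambled sets and the proof of Theorem \ref{thm-2}}
Let $\mathcal C$ be a countable $T$-invariant family of Borel sets generating $\Pi$, and let $\mathcal D$ be a countable dense subset of $C(X)$. Shrink $Y$ so that at each of its points the forward and backward ergodic averages of $g$ and of $|g-1_C|$ converge to the respective integrals, for all $g\in\mathcal D$ and $C\in\mathcal C$.

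By \cite[\S13.A]{Ke}, there is a finer Polish topology $\tau$ on $X$, with the same Borel sets, in which $Y$, the members of $\mathcal C$ and the atoms of all $T^kW_i$ are clopen. Fix a countable base $\mathcal U$ of $\tau$. Write $S(\nu)$ for the $\tau$-support of a measure $\nu$, which is a Polish space under $\tau$.

\begin{lem}\label{supports}
For $\mu$-a.e.\ $x$:
\begin{enumerate}
\item $S(\mu_x)\subseteq Y$, and $V^\pm(\bx)\subseteq J_n(\Pi)$ for all $\bx\in S(\mu_x)^n$;
\item $x\in S(\mu_x^t)\subseteq S(\mu_x)\cap W^u(x)$ for all $t$, and $\bigcup_{t\le0}S(\mu_x^t)$ is $\tau$-dense in $S(\mu_x)$;
\item $W^s(x)\cap S(\mu_x)$ is $\tau$-dense in $S(\mu_x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a.e.\ $x$ we have $\mu_x(Y)=1$ and $\mu_x(C)\in\{0,1\}$ for all $C\in\mathcal C$. So $S(\mu_x)\subseteq Y$, and every $1_C\circ T^k$ is constant on $S(\mu_x)$. By the choice of $Y$, any $\lambda\in V^\pm(\bx)$ is a self-joining with $\int|g(u_i)-g(u_j)|\,d\lambda\le2\|g-1_C\|_1$ for all $g\in\mathcal D$ and $C\in\mathcal C$. Hence $\int|1_C(u_i)-1_C(u_j)|\,d\lambda\le4\|g-1_C\|_1$, which can be made arbitrarily small.

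(2) The atom $\A_t(x)$ is $\tau$-closed and carries $\mu_x^t$, so $S(\mu_x^t)\subseteq W^u(x)$. Let $U\in\mathcal U$. Then $\mu_x^t(U)>0$ for a.e.\ $x\in U$. Since $\Pi\subseteq\A_t$, we have $\mu_x^t(U)=0$ a.e.\ on $\{\mu_x(U)=0\}$. By the martingale theorem, $\mu_x^t(U)\to\mu_x(U)$ a.e.\ as $t\to-\infty$. These three facts give the remaining assertions.

(3) Apply (2) to $T^{-1}$, using the same partitions $W_i$.
\end{proof}

As $S(\mu_x)$ is a dense subset of $\supp(\mu_x)$, we recover from (2) and (3) the inclusion $\supp(\mu_x)\subseteq\overline{W^s(x)}\cap\overline{W^u(x)}$ of \cite[Lemma 3.1]{HLY}.

\begin{pro}\label{lower}
Theorem \ref{thm-1} holds with $V^+(\bx)\supseteq\cS_n(\mu)$ in place of equality.
\end{pro}

\begin{proof}
Fix $n\ge1$, $\lambda\in\cS_{n+1}(\mu)$, integers $t_1,\dots,t_n\le0$ and $U_1,\dots,U_n\in\mathcal U$. On the $\A_0$-measurable set $\Omega=\{x:\mu_x^{t_i}(U_i)>0\text{ for all }i\}$, put $\theta_{i,x}=\mu_x^{t_i}(\cdot\mid U_i)$ and
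\[g_N(x)=\inf\big\{D(E_N(x,y_1,\dots,y_n),\lambda):y_i\in U_i\cap S(\mu_x^{t_i})\big\}.\]
This is also the essential infimum for $\theta_{1,x}\times\dots\times\theta_{n,x}$, so $g_N$ is measurable.

For a.e.\ $x\in\Omega$ and $\mu_x^0$-a.e.\ $y$ we have $\mu_y^{t_i}=\mu_x^{t_i}$ for all $i$. Hence $g_N(y)\le D(E_N(y,y_1,\dots,y_n),\lambda)$ almost surely under any coupling of $\mu_x^0,\theta_{1,x},\dots,\theta_{n,x}$. By \eqref{glue},
\[\int_\Omega g_N\,d\mu\le\int_\Omega\Big(C_N(\lambda;\mu_x^0)+\sum_{i=1}^n\mathsf W_N(\theta_{i,x},\mu_x^0)\Big)\,d\mu(x).\]
The integrand on the right is bounded, and it tends to $0$ in measure by Lemmas \ref{forget} and \ref{realize}. Fatou's lemma gives
\begin{equation}\label{eq-b}
\liminf_{N\to\infty}g_N(x)=0\quad\text{for a.e. }x\in\Omega.
\end{equation}

Now fix $x$ satisfying Lemma \ref{supports} and lying outside the null sets in \eqref{eq-b}, for all $n$, $t_i$, $U_i$ and all $\lambda$ in a countable dense subset of $\cS_{n+1}(\mu)$. Let $Z$ be the disjoint sum of the Polish spaces $S(\mu_x^t)$, $t\le0$, and let $\iota:Z\to X$ be the natural map. For each such $\lambda$ and each $l\ge1$, the open set
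\[\bigcup_{N\ge l}\big\{(z_1,\dots,z_n):D(E_N(x,\iota z_1,\dots,\iota z_n),\lambda)<1/l\big\}\]
is dense in $Z^n$ by \eqref{eq-b}. Since the sets $V^+$ are closed, $R_n=\{\bu:V^+(\bu)\supseteq\cS_n(\mu)\}$ is a $G_\delta$ set, and Baire's theorem gives the density required in Lemma \ref{myc}. The other hypotheses of that lemma follow from Lemma \ref{basic} and $\eta_2>0$. By Lemma \ref{supports}, the resulting set is the desired $K_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Let $\lambda\in J_{n+1}(\Pi)$ be ergodic. Then $\lambda$-a.e.\ tuple $(x,z_1,\dots,z_n)$ is generic for $\lambda$ in both time directions, satisfies $\mu_{z_i}=\mu_x$ for all $i$, and consists of points for which Lemma \ref{supports} holds. So $\mu$-a.e.\ $x$ is the first entry of such a tuple.

Replacing each $z_i$ by a point of $W^s(z_i)\cap S(\mu_x)$ preserves forward genericity. Thus the tuples $\mathbf y\in S(\mu_x)^n$ with $\lambda\in V^+(x,\mathbf y)$ form a $\tau$-dense $G_\delta$ set. Using $W^u(z_i)$, the same is true for $V^-$.

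Let $\lambda$ run through a countable dense set of ergodic members of $J_{n+1}(\Pi)$, for each $n$. By Baire's theorem, Lemma \ref{myc} applies with $Z=S(\mu_x)$ and $R_n$ the set of $\bu$ such that $V^+(\bu)\cap V^-(\bu)$ contains all ergodic members of $J_n(\Pi)$. This gives $L_x$, and Lemma \ref{supports}(1) gives $V^\pm\subseteq J_n(\Pi)$. Finally, the diagonal joining is ergodic, and the maximum $\bar\eta_n$ is attained at an extreme point of $J_n(\Pi)$, which is ergodic.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-3} and \ref{thm-1}}

\begin{lem}\label{extension}
Let $(X_0,T)$ be uniquely ergodic with measure $\mu$. Let $\varphi_i:X_0\to A_i$ be countably many Borel maps into finite sets, each continuous at $\mu$-a.e.\ point. Put $\Phi(u)=(u,(\varphi_i(T^tu))_{i,t})$ and $X=\supp(\Phi_*\mu)\subseteq X_0\times\prod_iA_i^\Z$. Then $X$ is a strictly ergodic model of $(X_0,T,\mu)$. If $(u,\omega)\in X$ and $\varphi_i$ is continuous at $T^tu$, then $\omega_{i,t}=\varphi_i(T^tu)$.
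\end{lem}

\begin{proof}
The last assertion holds because $X\subseteq\overline{\Phi(X_0)}$. It shows that for a.e.\ $u$ the only point of $X$ over $u$ is $\Phi(u)$. Any invariant measure on $X$ projects to $\mu$, and so equals $\Phi_*\mu$. This measure has full support, so $X$ is minimal.
\end{proof}

\begin{pro}\label{model}
Let $\G_1,\G_2,\dots$ be factors of an ergodic system of positive entropy, with $h(\G_k)\to0$. Then the system has a strictly ergodic model on a Cantor set in which (1) and (2) of Theorem \ref{thm-3} hold with $\overline{\bigcup_kJ_n(\G_k)}$ in place of $\cS_n(\mu)$.
\end{pro}

\begin{proof}
\emph{Step 1: a preliminary model.} Take $\pi:X_0\to Z$ from Theorem \ref{known}(4) for the factor $\Pi$. Choose partitions of $X_0$ and of $Z$ with null boundaries and diameters tending to $0$, and pull the latter back to $X_0$. Applying Lemma \ref{extension} to all these partitions gives a strictly ergodic model $(X_1,T,\mu)$. The symbolic coordinates determine a point of $X_1$, so $X_1$ is zero-dimensional. Being infinite and minimal, it is a Cantor set without periodic points.

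We still write $\pi:X_1\to Z$. The partitions of $Z$ give clopen partitions $\zeta_k$ of $X_1$ with zero entropy, whose atoms have $\pi$-images of diameter tending to $0$.

Fix $x_*\in X_1$. Choose inductively pairwise disjoint nonempty clopen sets $D_k\not\ni x_*$, converging to $\{x_*\}$, such that with $\delta_k=\mu(D_k)$ and $\xi_k=\{D_k,X_1\setminus D_k\}$ we have $H(\xi_{k+1})<\delta_k/20$. After passing to a subsequence of the factors, $h(\G_k)<\delta_k/20$.

\emph{Step 2: the information to be recorded.} We claim that there are clopen partitions $Q_k$ refining $\zeta_k\vee\xi_{k+1}$, with $h_\mu(T,Q_k)<\delta_k/10$, and integers $N_1<N_2<\cdots$ such that
\begin{equation}\label{eq-c}
D\big(E_N(\bu),J_n(\G_k)\big)<1/k
\end{equation}
whenever $2\le n\le k$, $N\ge N_k$, and $u_1,\dots,u_n$ have the same $Q_k$-name on $[0,N)$.

Let $\gamma_l$ be increasing partitions generating $\G_k$. The self-joinings for which every event $\{\gamma_l(u_i)\ne\gamma_l(u_j)\}$ has measure at most $1/l$ form compact sets, which decrease to $J_n(\G_k)$. So for some $l$ they are all at distance less than $1/k$ from $J_n(\G_k)$, for every $n\le k$. Choose a clopen partition $\gamma'$ that differs from $\gamma_l$ on a set of measure at most $1/(2l)$ and has $h_\mu(T,\gamma')<\delta_k/20$. Set $Q_k=\gamma'\vee\zeta_k\vee\xi_{k+1}$. Every self-joining diagonal over $Q_k$ is then at distance less than $1/k$ from $J_n(\G_k)$.

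Suppose that \eqref{eq-c} failed for arbitrarily large $N$. A limit of the offending measures would be a self-joining by unique ergodicity, and diagonal over $Q_k$ because $Q_k$ is clopen. Its distance from $J_n(\G_k)$ would be at least $1/k$, a contradiction. This proves the claim.

\emph{Step 3: the code.} By unique ergodicity and the variational principle, there is $\ell_k$ such that for all $\ell\ge\ell_k$:
\begin{itemize}
\item there are at most $e^{\delta_k\ell/10}$ different $Q_k$-names of length $\ell$;
\item every orbit segment of length $\ell$ visits $D_k$ at least $\delta_k\ell/2+1$ times.
\end{itemize}
Since $e^{1/5}<\sqrt2$, for each such $\ell$ we can fix an injective coding of ordered pairs of these names by binary words of length $\lceil\delta_k\ell/2\rceil$.

Choose a nonempty clopen set $M_k\subseteq D_k$ with all return times at least $\ell_k$. By minimality there is $r_k$ such that every orbit segment of length $r_k$ meets $M_k$. Put $s_k=r_k+N_{k+1}+k$.

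Define $\varphi:X_1\to\{0,1,*\}$ as follows. On $\bigcup_kM_k$ let $\varphi=*$. If $u\in M_k$ has first return time $\ell$, take the word coding the $Q_k$-names of $u$ on $[s_k,s_k+\ell)$ and on $[-s_k,-s_k+\ell)$. Assign its letters, in order, to the first $\lceil\delta_k\ell/2\rceil$ of the points $Tu,\dots,T^{\ell-1}u$ that lie in $D_k$. At all remaining points let $\varphi=0$.

The map $\varphi$ is locally constant away from $x_*$. Let $X\subseteq X_1\times\{0,1,*\}^\Z$ be the model given by Lemma \ref{extension}. For $(u,\omega)\in X$ we have $\omega_t=\varphi(T^tu)$ whenever $T^tu\ne x_*$.

\emph{Step 4: decoding.} Let $(u,\omega)$ and $(v,\omega')$ lie in one unstable set of $X$. For some $m$, the sequences $\omega,\omega'$ agree on $(-\infty,m)$, and so do the $\xi_1$-names of $u$ and $v$.

Suppose that the $\xi_k$-names agree on $(-\infty,m)$. Then before time $m$ the points $u,v$ visit $M_k$ at the same times, namely at the visits to $D_k$ marked by $*$. Between consecutive such visits they carry the same code word. The last such visit occurs at a time at least $m-r_k$. Therefore
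\begin{equation}\label{eq-d}
u\text{ and }v\text{ have the same }Q_k\text{-name on }(-\infty,m+N_{k+1}+k).
\end{equation}
In particular their $\xi_{k+1}$-names agree on $(-\infty,m)$. By induction, \eqref{eq-d} holds for every $k$.

Now let $\bx$ be an $n$-tuple in one unstable set of $X$, with projection $\bu\in X_1^n$. By \eqref{eq-d}, for all large $k$ the points $u_i$ share their $Q_k$-name on $[0,N_{k+1})$. So \eqref{eq-c} holds for $N_k\le N\le N_{k+1}$, and $V^+(\bu)\subseteq\overline{\bigcup_kJ_n(\G_k)}$. The members of $V^+(\bx)$ are self-joinings by unique ergodicity, and they project into $V^+(\bu)$. As $X\to X_1$ is a measure-theoretic isomorphism, this proves (1) for unstable sets.

For stable sets, the same induction uses the second recorded name and gives agreement on $[m-N_{k+1}-k,\infty)$. We then apply \eqref{eq-c} to the points $T^{-(N-1)}u_i$.

In both cases $\zeta_k(u)=\zeta_k(v)$ for all large $k$, so $\pi(u)=\pi(v)$. Thus the continuous map $X\to Z$ is constant on the closure of each stable or unstable set. Any limit measure of a tuple from such a closure is a self-joining under which all coordinates have the same image in $Z$. It therefore lies in $J_n(\Pi)$, which proves (2).
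\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Apply Proposition \ref{model} to split factors with entropy tending to $0$. These exist by Theorem \ref{known}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Let $X'$ be the model of $(X,T,\mu)$ given by Theorem \ref{thm-3}, and let $\tilde\mu$ be the joining on $X\times X'$ carried by the graph of the isomorphism. Apply Proposition \ref{lower} to $(X\times X',\tilde\mu)$ and the set of $\tilde\mu$-generic points in $Y\times X'$. Denote the resulting sets by $\tilde K$.

For an $n$-tuple $\tilde\bx$ of distinct points of $\tilde K$, the set $V^+(\tilde\bx)$ consists of self-joinings and contains $\cS_n(\tilde\mu)$. Its image over $X'$ lies in $\cS_n$ by Theorem \ref{thm-3}(1). Both coordinate projections are measure-theoretic isomorphisms. Hence $V^+(\tilde\bx)=\cS_n(\tilde\mu)$, and the projection $\bx$ of $\tilde\bx$ to $X^n$ has $V^+(\bx)=\cS_n(\mu)$.

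Taking $n=2$ shows that the projection to $X$ is injective on $\tilde K$, so its image $K_x$ is a Mycielski set. This projection maps stable and unstable sets into stable and unstable sets. It also maps the supports of the conditional measures over $\Pi$ onto the corresponding supports in $X$. So $K_x$ has all the stated properties.
\end{proof}

We also obtain a description of $\cS_n(\mu)$ that does not mention Bernoulli systems.

\begin{cor}\label{intrinsic}
Let $h_\mu(T)>0$. A self-joining $\lambda$ lies in $\cS_n(\mu)$ if and only if $D(\lambda,J_n(\G_k))\to0$ for every sequence of factors with $h(\G_k)\to0$. In particular, $\cS_n(\mu)$ is convex.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{known}(1). If necessity failed, then after passing to a subsequence we would have $\lambda\in\cS_n(\mu)\setminus\overline{\bigcup_kJ_n(\G_k)}$. This contradicts Proposition \ref{lower} applied to the model of Proposition \ref{model}. Convexity follows because each $J_n(\G_k)$ is convex.
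\end{proof}

\subsection{Proof of Theorem \ref{thm-4}}

\begin{proof}[Proof of (1) and (2)]
In (1), the zero entropy factor is split. It therefore contains $\Pi$, and so equals $\Pi$. This proves (1) and the sufficiency in (2).

For necessity, represent the Kolmogorov system as a shift $(A^\Z,\kappa)$ with $A$ finite, by Krieger's generator theorem. The Pinsker $\sigma$-algebra of $\mu=\kappa\times\kappa$ is trivial. So by hypothesis $\cS_2(\mu)$ contains the joining $\lambda$ carried by the graph of the flip $(y,y')\mapsto(y',y)$.

Let $\kappa_p$ denote $\kappa$ conditioned on the negative coordinates of $p$. The $\sigma$-algebra generated by the negative coordinates of both factors is uninformative, and its conditional measures are $\kappa_p\times\kappa_{p'}$. The function $((y,y'),(z,z'))\mapsto1_{\{z_0\ne y'_0\}}$ is Lipschitz, say with constant $c$, and has $\lambda$-integral $0$. In any coupling of $\kappa_p\times\kappa_{p'}$ with itself, $z$ has law $\kappa_p$ and $y'$ has law $\kappa_{p'}$. Hence, on the coordinates in $[0,N)$,
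\[\iint\bar d_N(\kappa_p,\kappa_{p'})\,d\kappa\,d\kappa\le c\iint C_N(\lambda;\kappa_p\times\kappa_{p'})\,d\kappa\,d\kappa\to0\]
by Lemma \ref{realize}. By convexity, $\int\bar d_N(\kappa_p,\kappa)\,d\kappa(p)\to0$. This is the very weak Bernoulli property, which implies that $\kappa$ is Bernoulli \cite{Or}.
\end{proof}

The example for (3) is an iterated Reed--Solomon code, randomized as in Shamir's secret sharing scheme \cite{Sh}.

\begin{proof}[Proof of (3)]
If $\lambda\in J_2(\Pi)$, then $\mu_y=\mu_z$ for $\lambda$-a.e.\ $(y,z)$, and so
\[d(y,z)\le\int d(y,w)\,d\mu_y(w)+\int d(z,w)\,d\mu_z(w).\]
Integration gives $\int d\,d\lambda\le2\int d\,d\lambda_2(\mu)\le2\eta_2$.

\emph{The example.} Let $q_0\ge4$ be a power of $2$, put $q_{k+1}=q_k^2$, and let $\mathbb F_k$ be the field with $q_k$ elements. The number $\delta=\sum_k2/(q_k-1)$ tends to $0$ as $q_0\to\infty$. Fix additive isomorphisms $a\mapsto(a',a'')$ from $\mathbb F_{k+1}$ to $\mathbb F_k^2$ with $1\mapsto(1,0)$.

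A point of the odometer with bases $q_k-1$ cuts $\Z$ into \emph{$k$-blocks} of length $\prod_{j<k}(q_j-1)$. Index the $k$-blocks inside a $(k+1)$-block by $t\in\mathbb F_k\setminus\{0\}$, in a fixed order. A \emph{labelling} assigns an element of $\mathbb F_k$ to each $k$-block, for all $k\ge0$, subject to the following rule. For each $(k+1)$-block, with label $a$, there is a parameter $r\in\mathbb F_k$ such that its sub-block of index $t$ has label
\[a'+rt+a''t^2\qquad\text{for all }t\ne0.\]
The labellings over a given odometer point form a compact group. Let $\mu$ be the odometer measure extended by Haar measure on these groups, and let $T$ be the shift. Write $\mathcal O$ for the odometer factor.

We first check that $\Pi=\mathcal O$. Fix an odometer point, a $k$-block $I$, and the $(k+1)$-block $I'\supset I$. Condition on the labels of all blocks not properly contained in $I'$. The parameters of $I'$ and of its sub-blocks remain unconstrained, so they are independent and uniform. Since $t\ne0$, the label of $I$ is uniform. Thus the law of the labels inside $I$ does not depend on the conditioning.

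For almost every odometer point, each finite interval lies in some block. It follows that the $\sigma$-algebras generated by $\mathcal O$ and the labels of blocks meeting $(-\infty,m)$ decrease to $\mathcal O$ as $m\to-\infty$. By Theorem \ref{known}(2), $\Pi=\mathcal O$. In particular $\mu$ is ergodic and has positive entropy.

Let $a_0(y)$ be the label of the $0$-block at the origin. The constant $1$ is a labelling, so adding it defines an automorphism that commutes with $T$ and fixes $\mathcal O$. Its graph joining lies in $J_2(\Pi)$ and gives measure $1$ to
\[B=\{(y,z):a_0(z)=a_0(y)+1\}.\]

We claim that $\lambda(B)\le\delta$ for all $\lambda\in\cS_2(\mu)$. Let $\G_k$ be the factor generated by $\mathcal O$ and the labels of the $k$-blocks. Its entropy is at most $3^{-k}\log q_k=(2/3)^k\log q_0$. By Corollary \ref{intrinsic}, and since $B$ is a finite union of rectangles, it suffices to consider $\lambda\in J_2(\G_k)$.

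For $\lambda$-a.e.\ $(y,z)$, the labelling $y+z+1$ gives every $k$-block the label $1$. A nonzero polynomial of degree at most $2$ has at most two roots. So a $(j+1)$-block with nonzero label has at most two $j$-blocks with label $0$. Descending through the levels, we find that in each $k$-block the proportion of $0$-blocks with label $0$ is at most $\delta$. The claim follows from the ergodic theorem.

Finally, pass to the model of Theorem \ref{thm-3}, with a metric $d_0\le1$. Choose a continuous $\mathbb F_0$-valued function $\tilde a$ with $\mu(\tilde a\ne a_0)<\delta$. Define a metric on $\mathbb F_0$ by $\varrho(a,a+1)=2$ and $\varrho(a,b)=1$ for all other distinct $a,b$. Then
\[d(y,z)=\varrho(\tilde a(y),\tilde a(z))+\delta\,d_0(y,z)\]
is a compatible metric. Its integral against any self-joining differs from that of $\varrho(a_0(y),a_0(z))$ by at most $5\delta$. Hence $\bar\eta_2\ge2-5\delta$ and $\eta_2\le1+6\delta$. Taking $q_0$ large completes the proof.
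\end{proof}

\section{Final remarks}

Downarowicz notes at the end of \cite{D} that his scrambling is synchronic: all points of the scrambled set come together at the same times, with no control at other times. He asks whether positive entropy yields a stronger form of chaos. In the sets $K_x$, every pattern of gathering and separation occurs.

\begin{cor}
Let $x_1,\dots,x_n$ be distinct points of the set $K_x$ in Theorem \ref{thm-1}, and let $\sim$ be an equivalence relation on $\{1,\dots,n\}$ with $r\ge2$ classes. Along some sequence $N\to\infty$,
\[\frac1N\sum_{k=0}^{N-1}\max_{i\sim j}d(T^kx_i,T^kx_j)\to0\quad\text{and}\quad
\frac1N\sum_{k=0}^{N-1}\min_{i\not\sim j}d(T^kx_i,T^kx_j)\to\eta_r.\]
\end{cor}

\begin{proof}
Take a member of $\cS_r(\mu)$ attaining $\eta_r$ and repeat its coordinates according to $\sim$. The result lies in $\cS_n(\mu)=V^+(x_1,\dots,x_n)$.
\end{proof}

The second main theorem of \cite{HLY} says that asymptotic tuples and mean Li-Yorke tuples are each dense among topological entropy tuples. The two properties can be required of the same tuple, in opposite time directions.

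\begin{cor}
In a t.d.s.\ of positive entropy, the topological entropy $n$-tuples that are asymptotic for $T$ and mean Li-Yorke scrambled for $T^{-1}$ are dense among all topological entropy $n$-tuples.
\end{cor}

\begin{proof}
By \cite{HY}, the topological entropy $n$-tuples are the non-diagonal points in the closure of $\bigcup_\mu\supp\lambda_n(\mu)$, where $\mu$ ranges over ergodic measures. Measures of zero entropy contribute only diagonal points. Let $\mu$ have positive entropy, and let $U$ be an open set meeting $\supp\lambda_n(\mu)$. For a set of $x$ of positive measure, $\supp(\mu_x)^n$ meets $U$ and lies in $\supp\lambda_n(\mu)$. Theorem \ref{thm-1} for $T^{-1}$ gives a dense subset $K_x\subseteq W^s(x)$ of $\supp(\mu_x)$ without isolated points. So $U$ contains a tuple of distinct points of $K_x$, and this tuple has the required properties.
\end{proof}

Theorem \ref{thm-4}(3) determines the supremum of $\bar\eta_2/\eta_2$. We have not determined the supremum of $\bar\eta_n/\eta_n$ for $n\ge3$.

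\end{document}
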